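\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{sa}{Standing assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\title[A short proof of the landing theorem]{A short proof of the landing
theorem for geometrically finite entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10 (primary), 30D05, 37F20 (secondary)}

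\begin{document}

\begin{abstract}
Mihaljevi\'c-Brandt proved that every repelling or parabolic periodic point of
a geometrically finite entire function of finite order is the landing point of
a periodic ray. Benini and Rempe extended this to functions with bounded
postsingular set.

We give a short proof in the latter generality. The dynamics acts on the tracts
of the Poincar\'e function of the periodic point, and Montel's theorem shows
that some tract is periodic. A ray that lifts to this tract lands because of
the functional equation. The same argument covers repelling and parabolic
points. In place of finite order, it suffices that each periodic external
address is realized by a periodic ray.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Douady, if the Julia set of a polynomial is connected, then
periodic external rays land at all of its repelling and parabolic periodic
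points \cite[Theorem 18.11]{milnor}. The classical proofs take place in the
basin of infinity, which a transcendental entire function does not have.
Nevertheless, many such functions have rays. Bara\'nski \cite{baranski}
constructed them for certain hyperbolic maps of finite order, and
Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{rrrs} for all finite
compositions of finite-order maps in the class $\B$ of transcendental entire
functions with bounded singular set. So one can ask for an analogue of Douady's
theorem.

\begin{Definition}[Periodic rays]
An injective curve $g:(0,\infty)\to\C$ is a \emph{periodic ray} of an entire
function $f$ if $g(t)\to\infty$ as $t\to\infty$ and $f^k(g(t))=g(2t)$ for some
$k\geq1$ and all $t$. It \emph{lands} at $z_0$ if $g(t)\to z_0$ as $t\to0$.
\end{Definition}

We write $\F(f)$, $\J(f)$, $S(f)$ and $P(f)$ for the Fatou, Julia, singular and
postsingular sets.

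\begin{Definition}
A transcendental entire function $f$ is \emph{geometrically finite} if its
singular values in $\F(f)$ form a compact set and only finitely many points of
$P(f)$ lie in $\J(f)$.
\end{Definition}

Our purpose is to give a simple proof of the following result.

\begin{Theorem}\label{thm1}
Let $f$ be a transcendental entire function that is geometrically finite or,
more generally, has bounded postsingular set. Suppose that $f$ has finite
order, or is a finite composition of finite-order maps in $\B$. Then a periodic
ray lands at each repelling or parabolic periodic point of $f$.
\end{Theorem}

For geometrically finite maps this is due to Mihaljevi\'c-Brandt
\cite[Theorem 1.3 and Corollary 4.2]{mb}, who built on work of Schleicher and
Zimmer on exponential maps \cite{sz2}. She pulls back a curve joining the
periodic point to $\infty$ and shows that only finitely many homotopy classes
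arise. This requires an ``admissible expansion domain'', a compact core of that
domain bounded by geodesics and horocycles, and estimates of hyperbolic lengths
in the core.

\begin{Remark}
In its most general form \cite[Theorem 4.1]{mb}, her theorem assumes only that
there is an admissible expansion domain and that every periodic external
address is realized by a periodic ray. By definition, such a domain avoids
$P(f)$ and contains a punctured neighbourhood of $\infty$. So $P(f)$ is
bounded, and this form is contained in Theorem~\ref{maintheorem} below.
\end{Remark}

Benini and Lyubich \cite{bl} treated repelling points of exponential maps with
bounded postsingular set. They obtain a landing ray as a limit of rays, and
then prove that it is periodic. For arbitrary maps with bounded postsingular
set, Theorem~\ref{thm1} is due to Benini and Rempe \cite{br}. They work with
fundamental tails and filaments, reach repelling cycles through a theorem on
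hyperbolic sets, and give a further argument for parabolic points. (They also
indicate a shortcut past much of the theory of filaments, and report that
Schleicher has another approach based on ideas of Schleicher and Zimmer.)
Their results on filaments, on hyperbolic sets and on the finiteness of the
number of landing rays are not reproved here.

\subsection*{Idea of the proof}
After passing to an iterate, we have an entire function $\phi$ attached to the
periodic point, with $\phi\circ L=f\circ\phi$, where $L(w)=\lambda w$ or
$L(w)=w+1$. The map $L^{-1}$ induces a self-map $\sigma$ of the set of tracts
of $\phi$. We measure the position of a tract by the height of its lowest
point, normalized so that $L^{-1}$ lowers heights by $1$. Only finitely many
tracts reach below a given height, and by Montel's theorem $\sigma$ lowers
every high tract by at least $1/2$. So some tract is periodic. A corresponding
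ray lifts to a curve invariant under a power of $L$, and therefore lands. No
hyperbolic metric, homotopy classes of curves or limits of addresses are
involved, and it does not matter how $P(f)$ looks near the periodic point.

Several ideas are borrowed. The use of $\phi$ comes from the proof of Douady's
theorem by Eremenko and Levin \cite{elevin}; there $\phi$ has finite order and
hence finitely many tracts, which is not available to us. The map $\sigma$ is
the counterpart of the leg map of \cite{sz2,mb}. Playing the contraction at the
periodic point against the shrinking of long pullbacks is the mechanism of
\cite{bl,br}. Our contribution is to apply this mechanism to the lowest points
of the tracts of $\phi$, where it gives periodicity directly. We also include a
short construction of the rays that we need. Thus, beyond textbook facts, we
use only the two results of Eremenko and Lyubich stated in
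Section~\ref{sec_background}.

\section{Preliminaries}

\subsection{Background on holomorphic dynamics}\label{sec_background}
Let $f$ be transcendental entire. The set $S(f)$ is the closure of the set of
critical and finite asymptotic values, and $P(f)$ is the closure of
$\bigcup_{k\geq0}f^k(S(f))$. The map $f$ is a covering over $\C\setminus S(f)$.
Hence each $f^k$ is a covering over $\C\setminus P(f)$, and
$P(f^k)\subset P(f)$. The Julia set is closed, unbounded and completely
invariant, and there are infinitely many periodic points. A periodic Fatou
component is an immediate attracting or parabolic basin, a Siegel disk, or a
Baker domain (in which the iterates tend to $\infty$). See \cite{bergweiler}
for these facts. \emph{Finite order} means that
$\log^+\log^+|f(z)|=O(\log|z|)$ as $z\to\infty$.

For $f\in\B$, Eremenko and Lyubich \cite[Theorem 1 and Lemma 1]{el} proved that
no orbit in $\F(f)$ tends to $\infty$, and that there is $\rho>0$ with
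\begin{equation}\label{eq_el}
 \left|\frac{zf'(z)}{f(z)}\right|\geq\frac1{4\pi}\log\frac{|f(z)|}{\rho}
 \qquad\text{whenever }|f(z)|>\rho.
\end{equation}

\subsection{Logarithmic branches and external addresses}\label{sec_branches}
A \emph{logarithmic branch} of an entire function $u$ is a holomorphic function
$G$ on a right half-plane such that
\[ u\circ\exp\circ\,G=\exp. \]
We identify branches that agree on a smaller right half-plane. Since $u$ is
bounded on bounded sets, $\re G(\zeta)\to+\infty$ as $\re\zeta\to+\infty$. In
particular, branches can be composed.

\begin{Lemma}\label{lem_factor}
Let $u_0,\dots,u_{N-1}\in\B$. Every logarithmic branch $G$ of
$u_{N-1}\circ\dots\circ u_0$ has the form $G_0\circ\dots\circ G_{N-1}$, where
$G_j$ is a logarithmic branch of $u_j$.
\end{Lemma}

\begin{proof}
For large $\rho$, the map $u_0\circ\exp$ is a covering over $\{|z|>\rho\}$. On
some right half-plane we can write
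$u_0\circ\exp\circ\,G=\exp\circ\,\widetilde G$ with
$\re\widetilde G>\log\rho$. Lifting $\exp$ through the covering, we find a
logarithmic branch $G_0$ of $u_0$ on $\{\re\zeta>\log\rho\}$ such that
$G_0\circ\widetilde G$ and $G$ agree at one point. Both are lifts of
$\exp\circ\,\widetilde G$, so they agree everywhere. As $\widetilde G$ is a
logarithmic branch of $u_{N-1}\circ\dots\circ u_1$, the claim follows by
induction.
\end{proof}

\begin{Definition}
A \emph{tail} of a logarithmic branch $G$ is a curve
$\gamma:[t_0,\infty)\to\C$ such that $\exp\circ\,\gamma$ is injective,
$\re\gamma(t)\to+\infty$ as $t\to\infty$, and $G^k(\gamma(2t))=\gamma(t)$ for
some $k\geq1$ and all large $t$.
\end{Definition}

External addresses are needed only for case (ii) of Theorem~\ref{maintheorem}.
Let $D$ be a bounded Jordan domain containing $P(f)$; conjugating by a
translation, we assume that $0\in D$. Put $\Omega=\C\setminus\overline D$, and
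let $\alpha$ be an arc in $\Omega\setminus f^{-1}(\Omega)$ from $\partial D$ to
$\infty$. The domain $W=\Omega\setminus\alpha$ is simply connected, so $f$ maps
each component of $f^{-1}(W)$ conformally onto $W$. These components are the
\emph{fundamental domains}, and an \emph{external address} is a sequence
$F_0F_1\dots$ of them. A periodic ray $g$ has this address if, for each $j$, we
have $f^j(g(t))\in F_j$ for all large $t$. Note that $f^j(g(t))\to\infty$ as
$t\to\infty$, because $f^{kj}(g(t))=g(2^jt)\to\infty$.

\subsection{Geometrically finite maps}
We need just one property of these maps. It is noted in \cite{mb}; here is a
direct proof.

\begin{Lemma}\label{lem_gf}
If $f$ is geometrically finite, then $P(f)$ is bounded.
\end{Lemma}

\begin{proof}
Clearly $f\in\B$. The iterates are spherically equicontinuous at each point of
the compact set $S(f)\cap\F(f)$, so it suffices to show that each point $s$ of
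this set has a bounded orbit. Suppose not. The orbit does not tend to $\infty$,
so for every large $R$ there are infinitely many $n$ with
$|f^n(s)|\leq R<|f^{n+1}(s)|$. The corresponding points $f^{n+1}(s)$ are
bounded, and so the orbit has a finite limit point of modulus at least $R$.
This point lies in $P(f)$, and hence in $\F(f)$ if $R$ is large. Its Fatou
component is visited repeatedly by the orbit, and is therefore periodic. It is
not a Baker domain, so all orbits in it are bounded, a contradiction.
\end{proof}

\section{The Poincar\'e function and its tracts}

\begin{sa}
In this section, $f$ is a transcendental entire function with bounded
postsingular set, and $z_0$ is a fixed point whose multiplier $\lambda$
satisfies $|\lambda|>1$ or $\lambda=1$.
\end{sa}

Let $P$ be the union of $P(f)$, $\{z_0\}$ and one further periodic orbit. Then
$f(P)\subset P$, and $P$ has at least two points. Fix $r$ with
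$P\subset\{|z|<r\}$, and put
\[ A=\{|z|>r\},\qquad H=\exp^{-1}(A)=\{\re\zeta>\log r\}. \]
Define the map $L$ and the \emph{height} $h$ by
\begin{align*}
 L(w)&=\lambda w, & h(w)&=\log|w|/\log|\lambda| && \text{if }|\lambda|>1,\\
 L(w)&=w+1,       & h(w)&=\re w                 && \text{if }\lambda=1,
\end{align*}
with $h(0)=-\infty$ in the first case. In both cases $h\circ L=h+1$.

\subsection{The function $\phi$ and the tract map $\sigma$}
The first lemma collects the classical local theory. After it, we no longer
distinguish between the two cases.

\begin{Lemma}\label{lem_phi}
There are a nonconstant entire function $\phi$ and a compact set
$K\subset\{0\leq h\leq1\}$ such that
\begin{itemize}
\item[(a)] $\phi\circ L=f\circ\phi$, and $\phi(w)\to z_0$ as $h(w)\to-\infty$;
\item[(b)] $\phi'\neq0$ on $K$, and
 $\{|\phi|\geq r\}\subset\bigcup_{k\geq0}L^k(K)$.
\end{itemize}
In particular, $\{|\phi|\geq r,\ h\leq c\}$ is compact for every $c$.
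\end{Lemma}

\begin{proof}
If $|\lambda|>1$, let $\phi$ be the Poincar\'e function, that is, the entire
extension of the inverse of a linearizing coordinate \cite[\S8]{milnor}. If
$\lambda=1$, write $f(z)=z+a(z-z_0)^{d+1}+\dots$ with $a\neq0$, and put
$Z(z)=-1/(da(z-z_0)^d)$, so that $Z(f(z))=Z(z)+1+o(1)$ as $z\to z_0$. Let
$\phi$ be the entire extension of the inverse of a repelling Fatou coordinate.
It is univalent on a left half-plane, in which $Z(\phi(w))/w\to1$ as
$w\to\infty$; see \cite[\S10]{milnor} and \cite[\S II.5]{cg}. In both cases (a)
holds. After precomposing $\phi$ with a power of $L^{-1}$, we have $\phi'\neq0$
and $|\phi|<r$ on $\{h\leq1\}$.

If $|\lambda|>1$, take $K=\{0\leq h\leq1\}$. If $\lambda=1$, choose $M$ such
that $|Z(z)|\geq M$ implies $|z|<r$ and $|Z(f(z))-Z(z)-1|\leq1/2$. Suppose that
$0\leq\re w\leq1$ and $|\im w|>b$, where $b$ is large. Then $Z(\phi(w))$ is
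large and has argument close to $\pm\pi/2$, so the sector
$Z(\phi(w))+\{|\arg\zeta|\leq\pi/6\}$ lies in $\{|\zeta|\geq M\}$. By induction
this sector contains $Z(\phi(w+k))$ for all $k\geq0$, whence $|\phi(w+k)|<r$.
So we can take $K=[0,1]+i[-b,b]$.
\end{proof}

The next lemma is the only estimate on $\phi$ that we need. Its proof is the
standard normality argument for the shrinking of pullbacks (compare the
Shrinking Lemma of \cite{lm}). For $w\in\phi^{-1}(A)$, put
\[ \delta(w)=|\nabla h(w)|/|\phi'(w)|. \]
Thus $\delta$ bounds the rate at which $h$ changes along a lift under $\phi$ of
a path of unit speed.

\begin{Lemma}\label{lem_shrink}
The function $\phi$ has no critical points in $\phi^{-1}(A)$. If $Q\subset A$
is compact, then $\delta(w)\to0$ as $h(w)\to+\infty$ with $\phi(w)\in Q$.
\end{Lemma}

\begin{proof}
Write $w\in\phi^{-1}(A)$ as $L^k(v)$ with $v\in K$. Differentiating
$\phi\circ L^k=f^k\circ\phi$ and $h\circ L^k=h+k$, we see that $\phi'(w)\neq0$
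and that
\[ \delta(w)=\frac{|\nabla h(v)|}{|\phi'(v)|}\cdot\frac1{|(f^k)'(\phi(v))|}. \]
The first factor is bounded on $K$. So if the second claim fails, then there
are $k_n\to\infty$ and $z_n\in\phi(K)$ such that $f^{k_n}(z_n)\in Q$ and
$(f^{k_n})'(z_n)$ is bounded. Passing to a subsequence, we can write
$f^{k_n}(z_n)=e^{\zeta_n}$, where $\zeta_n$ converges in $H$. Since $f^{k_n}$
is a covering over $A$, there are holomorphic maps $\chi_n:H\to\C$ with
\[ f^{k_n}\circ\chi_n=\exp,\qquad \chi_n(\zeta_n)=z_n. \]
As $f(P)\subset P$, the map $\chi_n$ omits $f^{-k}(P)$ for $0\leq k\leq k_n$.
By Montel's theorem, a subsequence converges to a holomorphic map
$\chi:H\to\C$. It is nonconstant, because
$\chi_n'(\zeta_n)=e^{\zeta_n}/(f^{k_n})'(z_n)$ is bounded away from $0$. By
Hurwitz's theorem, $\chi$ omits every $f^{-k}(P)$. So the iterates of $f$ omit
$P$ on the open set $\chi(H)$, which therefore lies in $\F(f)$.

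However, $\J(f)$ is unbounded, so $e^\xi\in\J(f)$ for some $\xi\in H$. Then all
$\chi_n(\xi)$ lie in $\J(f)$, and so does $\chi(\xi)$. This is a contradiction.
\end{proof}

The following consequence is known; compare \cite[Proposition 3.2]{mp}.

\begin{Corollary}
The map $\phi:\phi^{-1}(A)\to A$ is a covering.
\end{Corollary}

\begin{proof}
It is locally conformal, so it suffices to show that each compact line segment
$Q\subset A$ can be lifted from any preimage of its initial point. By
Lemmas~\ref{lem_phi} and~\ref{lem_shrink}, $\delta$ is bounded on
$\phi^{-1}(Q)$. Hence $h$ is bounded along any partial lift. Such a lift thus
stays in a compact set, and can be continued.
\end{proof}

We call the components of $\phi^{-1}(A)$ \emph{tracts}. There is at least one,
since $\phi$ is nonconstant. By the corollary, each tract $T$ has a universal
covering
\[ \psi_T:H\to T\qquad\text{with}\qquad\phi\circ\psi_T=\exp. \]
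For $s>r$, the set $T_s=\{w\in T:|\phi(w)|\geq s\}$ is closed in $\C$. It is
also connected, being the image of a half-plane under $\psi_T$.

Fix $R>2r$ such that $|f|<R$ on $\{|z|\leq2r\}$. By the functional equation,
$|\phi|>2r$ on the connected set $L^{-1}(T_R)$. So there is a unique tract
$\sigma(T)$ with
\begin{equation}\label{eq_sigma}
 L^{-1}(T_R)\subset\sigma(T)_{2r}.
\end{equation}

\subsection{Iteration of $\sigma$ and a landing criterion}

\begin{Theorem}\label{thm_finite}
Every tract is eventually periodic under $\sigma$.
\end{Theorem}

\begin{proof}
The sets $\{|\phi|\geq2r,\ h\leq c\}$ are compact, and are covered by the
tracts, which are open and disjoint. Hence $h$ attains a minimum $m(T)$ on each
$T_{2r}$, and for each $c$ only finitely many tracts satisfy $m(T)\leq c$. By
Lemma~\ref{lem_shrink}, we can choose $c$ such that
\[ \delta\leq\frac1{2R}\qquad\text{on }\{2r\leq|\phi|\leq R,\ h>c\}. \]

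Suppose that $m(T)>c$, and let $w\in T_{2r}$ be a point of height $m(T)$. Since
$\nabla h(w)\neq0$, we have $|\phi(w)|=2r$. Starting at $w$, lift the radial
segment from $\phi(w)$ to the circle $\{|z|=R\}$. The lift lies in $T_{2r}$,
where $h>c$, so $h$ changes by at most $1/2$ along it. Its endpoint $w'$
belongs to $T_R$, and \eqref{eq_sigma} gives
\[ m(\sigma(T))\leq h(L^{-1}(w'))=h(w')-1\leq m(T)-\tfrac12. \]
So every orbit of $\sigma$ visits the finite set $\{T:m(T)\leq c\}$ infinitely
often.
\end{proof}

\begin{Proposition}\label{prop_land}
Some iterate of $f$ has a logarithmic branch $G$ with the following property:
if $G$ has a tail, then a periodic ray of $f$ lands at $z_0$.
\end{Proposition}

\begin{proof}
Take a tract $T$ with $\sigma^p(T)=T$, where $p\geq1$, and write $\psi=\psi_T$.
If $w\in T$ and $|\phi(w)|$ is large, then $|\phi(L^{-j}(w))|\geq R$ for
$0\leq j<p$, and so $L^{-p}(w)\in T$ by \eqref{eq_sigma}. Hence, on some right
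half-plane, $L^{-p}\circ\psi$ lifts to a holomorphic map $G$ into $H$:
\[ \psi\circ G=L^{-p}\circ\psi. \]
Applying $f^p\circ\phi$ to both sides shows that $G$ is a logarithmic branch of
$f^p$.

Let $\gamma$ be a tail, with $G^k(\gamma(2t))=\gamma(t)$. For large $t$, the
curve $\Gamma=\psi\circ\gamma$ is defined and satisfies
\[ \Gamma(2t)=L^{pk}(\Gamma(t)). \]
Extend $\Gamma$ from these large $t$ to $(0,\infty)$ by this relation, and put
$g=\phi\circ\Gamma$. Then $g(2t)=f^{pk}(g(t))$ for all $t$, and
$g(t)=e^{\gamma(t)}$ for large $t$. In particular $g(t)\to\infty$ as
$t\to\infty$. If $g(s)=g(t)$, then $g(2^js)=g(2^jt)$ for all $j\geq0$, and so
$s=t$. Thus $g$ is a periodic ray. As $t\to0$ we have $h(\Gamma(t))\to-\infty$,
and therefore $g(t)\to z_0$.
\end{proof}

\section{Proof of the main theorem}

By Lemma~\ref{lem_gf}, Theorem~\ref{thm1} is case (i) of the following result.

\begin{Theorem}\label{maintheorem}
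Let $f$ be a transcendental entire function with bounded postsingular set.
Suppose that
\begin{itemize}
\item[(i)] $f$ is a composition of one or more finite-order maps in $\B$, or
\item[(ii)] every periodic external address is the address of a periodic ray of
 $f$.
\end{itemize}
Then a periodic ray lands at each repelling or parabolic periodic point $z_0$
of $f$.
\end{Theorem}

\begin{proof}
Some iterate of $f$ satisfies the standing assumption at $z_0$, and its
periodic rays are periodic rays of $f$. By Proposition~\ref{prop_land}, it
suffices to show that every logarithmic branch $G$ of an iterate $f^n$ has a
tail.

\medskip\noindent
\emph{Case} (i). The existence of rays is known here \cite{rrrs}. We give a
direct argument, modelled on the construction for exponential maps in
\cite{sz1}. By Lemma~\ref{lem_factor}, $G=G_0\circ\dots\circ G_{N-1}$, where
each $G_j$ is a logarithmic branch of a finite-order map in $\B$. We read
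indices modulo $N$. By \eqref{eq_el} and by finite order, respectively, there
is $C\geq1$ such that
\[ |G_j'(\zeta)|\leq\frac C{\re\zeta}\qquad\text{and}\qquad
   \re G_j(\zeta)\geq\frac{\log\re\zeta}C \]
on some right half-plane. For large real $t$, it follows that
$|G_j(e^t)|\leq Ct+O(1)$ and $\re G_j(e^t)\geq t/C$. Let $\Delta_j(t)$ be the
closed disk of radius $8C^3$ about $G_j(e^t)$. If $t_0$ is large and
$t\geq t_0$, then the convex set
\[ V(t)=\{\re\zeta\geq t/(2C),\ |\zeta|\leq2Ct\} \]
contains $t$ and all the disks $\Delta_j(t)$, and $|G_j'|\leq2C^2/t\leq1/2$ on
$V(t)$. In particular $\diam G_j(V(t))\leq8C^3$, and so
\[ G_j\bigl(\Delta_{j+1}(e^t)\bigr)\subset G_j\bigl(V(e^t)\bigr)
   \subset\Delta_j(t). \]
Consider the $N$-tuples of curves $\gamma_j:[t_0,\infty)\to\C$ with
$\gamma_j(t)\in\Delta_j(t)$. They form a complete metric space under the
uniform distance, and we have shown that
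$(\gamma_j)\mapsto(G_j\circ\gamma_{j+1}\circ\exp)$ is a contraction of this
space. Its fixed point satisfies $\gamma_0(t)\in V(t)$ and
\[ \gamma_0(t)=G(\gamma_0(E(t))), \]
where $E$ is the $N$-th iterate of $\exp$.

Suppose that $e^{\gamma_0(s)}=e^{\gamma_0(t)}$ with $s<t$. Applying $f^{nk}$
gives $\re\gamma_0(E^k(s))=\re\gamma_0(E^k(t))$, and hence
$E^k(t)\leq4C^2E^k(s)$, for all $k$. This is impossible, since
$E^k(t)/E^k(s)\to\infty$. So $\exp\circ\,\gamma_0$ is injective. Finally, take
an increasing homeomorphism $\tau:[1,2]\to[t_0,E(t_0)]$ and extend it to
$[1,\infty)$ by $\tau(2t)=E(\tau(t))$. Then $\gamma_0\circ\tau$ is a tail of
$G$.

\medskip\noindent
\emph{Case} (ii). We only have to read off an address from $G$, using the
notation of Section~\ref{sec_branches}. By Lemma~\ref{lem_factor},
$G=G_0\circ\dots\circ G_{n-1}$ with logarithmic branches $G_j$ of $f$. We read
indices modulo $n$. The domain $\exp^{-1}(\Omega)$ is simply connected and $f$
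is a covering over $\Omega$, so $\exp\circ\,G_j$ continues to a holomorphic map
\[ \theta_j:\exp^{-1}(\Omega)\to f^{-1}(\Omega)\qquad\text{with}\qquad
   f\circ\theta_j=\exp. \]
This map omits $\alpha$, and so it takes some right half-plane into $W$. There
we have $G_j=\ell_j\circ\theta_j$ for a branch $\ell_j$ of the logarithm on
$W$. Now $\theta_j\circ\ell_{j+1}$ is a branch of $f^{-1}$ on $W$, so it is the
inverse of $f|_{F_j}$ for a fundamental domain $F_j$. Thus
\begin{equation}\label{eq_address}
 \ell_j(z)=G_j\bigl(\ell_{j+1}(f(z))\bigr)
 \qquad\text{if $z\in F_j$ and $|f(z)|$ is large.}
\end{equation}
Let $g$ be a periodic ray with the periodic address $F_0F_1\dots$, say
$g(2t)=f^k(g(t))$. Put $\gamma(t)=\ell_0(g(t^n))$ for large $t$. Since
$g((2t)^n)=f^{nk}(g(t^n))$, applying \eqref{eq_address} $nk$ times gives
$\gamma(t)=G^k(\gamma(2t))$. So $\gamma$ is a tail of $G$.
\end{proof}

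\end{document}
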